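\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Pc}{\mathbb P_{cf}}
\newcommand{\Pd}{\mathbb P_{df}}
\newcommand{\LL}{{L^2_{t,x}}}
\newcommand{\LE}{{\mathrm{LE}}}

\begin{document}
\title[Compressible Navier--Stokes equations with small viscosity]
{A short proof of global existence for compressible Navier--Stokes
equations with small viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Navier--Stokes system in $\R^3$ with viscosities
$\mu$ and $\nu=\lambda+2\mu$ in $(0,1)$, and put $\eps=\min\{\mu,\nu\}$.
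Cai, Lai, Zhang and Zhou proved global existence when the initial density
perturbation and curl-free velocity have size $\eps^{1/2}/\ln\eps^{-1}$ and the
divergence-free velocity has size $\eps$. We give a short proof of their
theorem, which also removes the logarithm from the hypothesis. Written for the
density and the momentum, the acoustic part of the system is a linear wave
system with a gradient source. Its local energy is estimated by Plancherel's
theorem with no loss of derivatives, and one weighted product inequality then
controls all the nonlinear terms.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)
 =Lu:=\mu\Delta u+(\lambda+\mu)\nabla\dv u,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0)
\end{aligned}
\right.
\end{equation}
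in $(0,\infty)\times\R^3$, where $p(\rho)=\rho^\gamma/\gamma$ and $\gamma>1$.
We assume that $\mu$ and $\nu=\lambda+2\mu$ lie in $(0,1)$, with no restriction
on their ratio, and write $\eps=\min\{\mu,\nu\}$. With the Helmholtz
projections $\Pc=\nabla\Delta^{-1}\dv$ and $\Pd=I-\Pc$, we set
\[
a=\rho-1,\qquad U=(a,u),\qquad v=\Pc u,\qquad w=\Pd u,
\]
so that $Lu=\mu\Delta w+\nu\nabla\dv v$.

Global existence near $(\rho,u)=(1,0)$ goes back to Matsumura-Nishida
\cite{MN}. Kawashima \cite{Kaw} and Shizuta-Kawashima \cite{SK} extended the
theory to symmetric hyperbolic-parabolic systems, and Danchin \cite{Dan00}
carried it to critical Besov spaces. In these works the dissipation alone
absorbs the nonlinearity, which leads to data of size $\eps$.

Sound waves also disperse, and this allows larger data, as in the study of the
low Mach number limit by Danchin \cite{Dan02}. For small viscosity,
Cai-Lai-Zhang-Zhou \cite{CLZZ} recently showed that $(a,v)$ may initially have
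size $\eps^{1/2}/\ln\eps^{-1}$ in a Sobolev space with rotational derivatives,
provided $w$ has size $\eps$. They expected the logarithm to be unnecessary.
Their proof, the only earlier one we know, combines a Morawetz identity for the
variable-coefficient system with a logarithmic trace inequality. We give a
shorter proof and reach the size $\eps^{1/2}$.

Let $\Gamma^\alpha$ denote a word of length $|\alpha|$ in the three derivatives
$\partial_j$ and the three rotation fields recalled in Section~\ref{sec:rot}.
Fix integers $N\ge10$ and $4\le K\le N$. \emph{All words are required to contain
at most $K$ rotations.} The convention of \cite{CLZZ} is $K=4$, while $K=N$
imposes no restriction. Define
\[
\|f\|_k=\sum_{|\alpha|\le k}\|\Gamma^\alpha f\|_{L^2},\qquad
\|f\|_*=\sum_{|\alpha|\le N}\|\jx^{-1}\Gamma^\alpha f\|_{L^2},
\]
where $\jx=(1+|x|^2)^{1/2}$. Let $\|f\|_{q,k}$ be the $L^q(0,T)$ norm of
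$\|f(t)\|_k$. All space-time norms are taken over $0<t<T$ unless stated
otherwise. Constants depend only on $\gamma$ and $N$ unless stated otherwise.

The result is the following.

\begin{thm}\label{main}
There is $\delta=\delta(\gamma,N)>0$ with the following property. Let
$U_0=(\rho_0-1,u_0)\in H^N(\R^3)$ have compact support, and suppose that
\begin{equation}\label{data}
\eta:=\|U_0\|_N\le\delta\eps^{1/2},\qquad \|\Pd u_0\|_N\le\delta\eps .
\end{equation}
Then \eqref{NS} has a unique global solution with $\rho\ge\frac12$,
$U\in C([0,\infty);H^N)$ and $\nabla u\in L^2(0,\infty;H^N)$. For every $T>0$,
\begin{gather}
\|U\|_{\infty,N}+\eps^{1/2}\|\nabla u\|_{2,N}+\eps^{1/2}\|\nabla a\|_{2,N-1}
\lesssim\eta,\label{est1}\\
\sum_{|\alpha|\le N-1}\big\|\jx^{-1/2}\nabla\Gamma^\alpha(a,v)\big\|_\LL
\lesssim(1+\ln\eps^{-1})^{1/2}\,\eta.\label{est2}
\end{gather}
\end{thm}

\begin{rem}
Theorem~\ref{main} contains \cite[Theorem 1.1]{CLZZ}. With $\ell=\ln\eps^{-1}$,
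the hypotheses there are
\[
\|(a_0,v_0)\|_N\le\delta\eps^{1/2}\ell^{-1},\qquad \|w_0\|_N\le\delta\eps .
\]
They must be read, as in the proof given there, with $\eps$ bounded away from
$1$: as $\eps\to1$ the first bound blows up and does not even keep $\rho_0$
positive. So let $\eps\le\eps_0$ for any fixed $\eps_0<1$, and allow constants
to depend on $\eps_0$. Since $\eps^{1/2}\ell\le1$, we have
$\eta\le2\delta\eps^{1/2}\ell^{-1}$, and \eqref{data} holds after decreasing
$\delta$. The right sides of \eqref{est1} and \eqref{est2} are then
$O(\eps^{1/2}\ell^{-1})$ and $O(\eps^{1/2}\ell^{-1/2})$. These are the two
conclusions of \cite{CLZZ}, where the second is stated for
$|\alpha|\le[N/2]+4$, and $[N/2]+4\le N-1$.
\end{rem}

\begin{rem}
We keep the outline of \cite{CLZZ}: commute with rotations, recover the
dissipation of the density, bound a space-time norm by $\eps^{1/2}$, and
estimate $w$ separately. The simplification has two sources. First, we estimate
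the acoustic part in conservative variables, as in Lighthill's acoustic analogy
\cite{Lig}. The principal part then has constant coefficients and no derivative
is lost, so we need neither a Morawetz identity, with its error terms, nor a
separate tier of low-order norms. Second, we use the space-time norm with weight
$\jx^{-1}$. Local energy controls it without a logarithm, and it enters the
product estimate directly, so the logarithmic trace inequality is not needed.
Pairing local energy with the spatial decay given by rotations is the method of
Keel-Smith-Sogge \cite{KSS}. No result of \cite{CLZZ} or \cite{KSS} is used.
Apart from the Sobolev and Hardy inequalities, we quote only local
well-posedness.
\end{rem}

The proof is a continuity argument for the quantities
\begin{gather*}
D(t)=\mu^{1/2}\|\nabla w(t)\|_N+\nu^{1/2}\|\nabla v(t)\|_N,\\
E=\|U\|_{\infty,N}+\|D\|_{L^2(0,T)},\qquad
W=\Big(\int_0^T\|U(t)\|_*^2\,dt\Big)^{1/2}.
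\end{gather*}

\medskip\noindent\textbf{Bootstrap assumption.} For a small constant
$\theta=\theta(\gamma,N)\in(0,1)$,
\begin{equation}\label{BA}
E+W\le\theta\eps^{1/2}.\tag{BA}
\end{equation}
We will show that \eqref{BA} implies $E+W\lesssim\delta\eps^{1/2}$.

\section{Preliminaries}

\subsection{Rotational Symmetry and Local Solutions}\label{sec:rot}

For $1\le i<j\le3$, the rotation fields act on scalars and on vector fields by
\[
\Omega_{ij}f=x_j\partial_if-x_i\partial_jf,\qquad
\widetilde\Omega_{ij}u=\Omega_{ij}u-u_je_i+u_ie_j .
\]
Like the $\partial_j$, they generate isometries. Hence they commute with
$\nabla$ (on scalars), $\dv$, $\curl$, $L$, $\Pc$ and $\Pd$, and they obey the
Leibniz rule for the products in \eqref{NS}. We write
$f_\alpha=\Gamma^\alpha f$.

The difference $\widetilde\Omega_{ij}-\Omega_{ij}$ is a constant matrix. The
commutator of two rotations is a combination of rotations, and that of a
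rotation and a derivative is a combination of derivatives. Thus, up to
equivalence, our norms may be computed componentwise and with the letters of
each word in any order. In particular
\[
\|\nabla f\|_k\simeq\sum_{|\alpha|\le k}\|\nabla f_\alpha\|_{L^2}
\lesssim\|f\|_{k+1}.
\]
The operators $\Delta^{-1}\partial_i\partial_j$ are bounded for $\|\cdot\|_N$,
because their linear span is stable under commutation with rotations.

We use the classical local theory \cite{MN,Kaw} in the following form. If
$U_0\in H^N$ and $\inf\rho_0>0$, then \eqref{NS} has a unique maximal solution
on an interval $[0,T^*)$ such that, for all $T<T^*$,
\[
U\in C([0,T];H^N),\qquad\nabla u\in L^2(0,T;H^N),\qquad
\inf_{[0,T]\times\R^3}\rho>0 .
\]
If $\|U\|_{H^N}$ and $1/\rho$ stay bounded on $[0,T^*)$, then $T^*=\infty$.

The compact support of $U_0$ serves only to ensure that
\begin{equation}\label{reg}
U_\alpha\in C([0,T];L^2),\qquad\nabla u_\alpha\in L^2(0,T;L^2)
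\qquad(|\alpha|\le N,\ T<T^*).
\end{equation}
This is the usual persistence of spatial decay. To see it, take $k\ge1$,
$\sigma>0$ and the bounded weight $\chi=\jx^k(1+\sigma\jx)^{-k}$, which satisfies
$|\nabla\chi|\le k\chi$. Apply $\partial^\beta$, $|\beta|\le N$, to \eqref{sys}
below and test with
$\chi^2(\rho^{\gamma-2}\partial^\beta a,\rho\,\partial^\beta u)$. In each
commutator one factor is bounded and the other takes the weight. Therefore
\[
y=\sum_{|\beta|\le N}\int\chi^2\big(\rho^{\gamma-2}|\partial^\beta a|^2
+\rho|\partial^\beta u|^2\big)dx,\qquad
d=\sum_{|\beta|\le N}\|\chi\nabla\partial^\beta u\|_{L^2}^2
\]
satisfy $y'+\eps d\le C(y+\sqrt{yd})$, where $C$ depends on $k$, $T$ and the
solution but not on $\sigma$. Use Gronwall's lemma and let $\sigma\to0$. This
bounds $\jx^kU$ in $L^\infty_tH^N$ and $\jx^k\nabla u$ in $L^2_tH^N$ for every
$k$. Interpolation with $U\in C([0,T];H^N)$ gives \eqref{reg}. Here and below,
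energy identities at top order are justified by Friedrichs mollifiers in the
standard way.

\subsection{A Weighted Product Inequality}

All nonlinear terms will be estimated by the next lemma. It rests on the
weighted Sobolev inequality familiar from \cite{Kla,KSS}.

\begin{lem}\label{prod}
Let $k\in\{N-1,N\}$. Suppose that $|\alpha|+|\beta|\le N$, $|\beta|\le k$, and
that $\Gamma^\alpha$ and $\Gamma^\beta$ together contain at most $K$ rotations.
Then
\begin{equation}\label{P1}
\|f_\alpha\,g_\beta\|_{L^2}\lesssim\|f\|_*\|g\|_k .
\end{equation}
Moreover,
\begin{equation}\label{P2}
\|fg\|_N\lesssim\|f\|_*\|g\|_N,\qquad
\|f\|_{W^{1,\infty}}\lesssim\|f\|_*\le\|f\|_N .
\end{equation}
\end{lem}

\begin{proof}
We have $\langle r\rangle\|F(r\,\cdot)\|_{L^2(\mathbb S^2)}\lesssim\|F\|_{H^2}$.
For $r\le1$ this follows from $H^2\subset L^\infty$, and for $r\ge1$ from
\[
r^2\int_{\mathbb S^2}|F(r\omega)|^2d\omega
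\le2\int_r^\infty\!\!\int_{\mathbb S^2}|F||\partial_sF|\,s^2\,d\omega\,ds .
\]
Together with $H^2(\mathbb S^2)\subset L^\infty(\mathbb S^2)$, it gives
\begin{align}
\|\jx F\|_{L^\infty}&\lesssim\|\Omega^{\le2}F\|_{H^2},\label{S1}\\
\|\jx FF'\|_{L^2}&\lesssim\|F\|_{H^2}\|\Omega^{\le2}F'\|_{L^2},\label{S2}
\end{align}
where $\Omega^{\le2}$ stands for all products of at most two rotations.

Write $f_\alpha g_\beta=\jx FF'$ with
$\{F,F'\}=\{\jx^{-1}f_\alpha,\,g_\beta\}$, where $F$ carries the shorter word.
Rotations commute with $\jx^{-1}$, and all derivatives of $\jx^{-1}$ are
$O(\jx^{-1})$. If the shorter word has at most $K-2$ rotations, apply
\eqref{S1} to $F$. The words produced have at most $K$ rotations and length at
most $[N/2]+4\le N-1$. Otherwise the shorter word has at least $K-1\ge3$
rotations, so the longer one has at most one rotation and length at most $N-3$.
Then \eqref{S2} produces words of length at most $N-1$ with at most $K$
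rotations. This proves \eqref{P1}. The Leibniz rule and \eqref{S1} give
\eqref{P2}.
\end{proof}

By \eqref{P2}, $\|a^j\|_N\le C^{j-1}\|a\|_*\|a\|_N^{j-1}$ for $j\ge2$. We can
therefore sum the binomial series. If $\|a\|_N$ is small, as it is under
\eqref{BA}, then $\frac12\le\rho\le2$ and
\begin{equation}\label{comp}
\|\rho^s-1-sa\|_N\lesssim\|a\|_*\|a\|_N,\qquad\|\rho^s-1\|_*\lesssim\|a\|_*
\qquad(s=-1,\ \gamma-2,\ \gamma).
\end{equation}

\section{Energy Estimates}

\subsection{Energy estimate for $(a,u)$}

We write \eqref{NS} as
\begin{equation}\label{sys}
(\partial_t+u\cdot\nabla)a+\rho\dv u=0,\qquad
(\partial_t+u\cdot\nabla)u+\rho^{\gamma-2}\nabla a=\rho^{-1}Lu .
\end{equation}

\begin{lem}\label{energy}
Under \eqref{BA},
\[
E^2\lesssim\eta^2+W\big(\|\nabla U\|_{2,N-1}+E\big)E .
\]
\end{lem}

\begin{proof}
For $|\alpha|\le N$, applying $\Gamma^\alpha$ to \eqref{sys} gives
\begin{align*}
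(\partial_t+u\cdot\nabla)a_\alpha+\rho\dv u_\alpha&=R_1,\\
(\partial_t+u\cdot\nabla)u_\alpha+\rho^{\gamma-2}\nabla a_\alpha
-\rho^{-1}Lu_\alpha&=R_2+R_3,
\end{align*}
where $R_3=\Gamma^\alpha(\rho^{-1}Lu)-\rho^{-1}Lu_\alpha$. The terms $R_1,R_2$
are sums of products $\phi_\beta\nabla U_\sigma$ with
$\phi\in\{a,u,\rho^{\gamma-2}-1\}$, and $R_3$ is a sum of products
$(\rho^{-1}-1)_\beta(Lu)_\sigma$. In each product the letters of $\Gamma^\alpha$
are shared between the two factors, and $|\sigma|\le N-1$. Since $\mu,\nu<1$, we
have $\|Lu\|_{N-1}\lesssim D$. Hence \eqref{P1} and \eqref{comp} give
\begin{equation}\label{rem}
\|(R_1,R_2)\|_{L^2}+\big\||U_\alpha||\nabla U|\big\|_{L^2}
\lesssim\|U\|_*\|\nabla U\|_{N-1},\qquad
\|R_3\|_{L^2}\lesssim\|U\|_*D .
\end{equation}
Test the two equations with $\rho^{\gamma-2}a_\alpha$ and $\rho u_\alpha$. Using
$\partial_t\rho^s+\dv(\rho^su)=(1-s)\rho^s\dv u$, we obtain
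\begin{align*}
&\frac12\frac d{dt}\int\big(\rho^{\gamma-2}a_\alpha^2+\rho|u_\alpha|^2\big)dx
+\mu\|\nabla w_\alpha\|_{L^2}^2+\nu\|\nabla v_\alpha\|_{L^2}^2\\
&\quad=\int\Big(\tfrac{3-\gamma}2\rho^{\gamma-2}a_\alpha^2\dv u
+a_\alpha u_\alpha\cdot\nabla\rho^{\gamma-1}
+\rho^{\gamma-2}a_\alpha R_1+\rho u_\alpha\cdot(R_2+R_3)\Big)dx .
\end{align*}
By \eqref{rem}, the right side is
$O\big(\|U\|_*(\|\nabla U\|_{N-1}+D)\|U\|_N\big)$. Integrate in time and sum
over $\alpha$.
\end{proof}

\subsection{Dissipation for the density}

The rest of this section is linear. We consider real solutions of the acoustic
system
\begin{equation}\label{ac}
\partial_tb+\dv V=0,\qquad\partial_tV+\nabla b=\nabla G,\qquad V=\Pc V,
\end{equation}
with $(b,V)\in C([0,T];L^2)$ and $G\in\LL$. Writing $\widehat V=B\,\xi/|\xi|$,
it becomes
\begin{equation}\label{acF}
\partial_t\widehat b+i|\xi|B=0,\qquad
\partial_tB+i|\xi|\widehat b=i|\xi|\widehat G .
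\end{equation}
Let $\Lambda=\sqrt{-\Delta}$, let $J$ be the Fourier multiplier with symbol
$J(\xi)=\min\{1,\nu^{1/2}|\xi|\}$, and put
\[
\mathcal N=\|(b,V)\|_{L^\infty_tL^2_x}+\|JV\|_\LL+\nu^{-1/2}\|G\|_\LL .
\]
The next lemma is Kawashima's cross-term estimate \cite{Kaw,SK}.

\begin{lem}\label{kaw}
Solutions of \eqref{ac} satisfy $\|Jb\|_\LL\lesssim\mathcal N$.
\end{lem}

\begin{proof}
By \eqref{acF},
\[
\partial_t\operatorname{Im}(\widehat b\,\overline B)
=|\xi|\Big(|\widehat b|^2-|B|^2
-\operatorname{Re}\big(\widehat b\,\overline{\widehat G}\big)\Big).
\]
Multiply by $J(\xi)^2/|\xi|$, which is at most $1$, and integrate in $(t,\xi)$.
This gives
\[
\|Jb\|_\LL^2\le\|JV\|_\LL^2+\|Jb\|_\LL\|G\|_\LL+\|(b,V)\|_{L^\infty_tL^2_x}^2 ,
\]
and the claim follows because $\nu<1$.
\end{proof}

\subsection{Local energy estimate}

Define
\[
\|f\|_\LE=\sup_{R\ge1}R^{-1/2}\|f\|_{L^2((0,T)\times\{|x|\le R\})}.
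\]
Then $\|f\|_\LE\le\|f\|_\LL$, and summation over dyadic shells gives
\begin{equation}\label{dyadic}
\|\jx^{-1}f\|_\LL\lesssim\|f\|_\LE .
\end{equation}
We begin with a scalar equation. The proof uses the Fourier transform in time,
as in Kato's smoothing theory \cite{Kato}, and an elementary form of the trace
estimate of Agmon-H\"ormander \cite{AH}. The comparison with an artificially
viscous equation is in the spirit of Hoff-Zumbrun \cite{HZ}.

\begin{lem}\label{half}
Let $z\in C([0,T];L^2)$ solve $\partial_tz\pm i\Lambda z=\Lambda g$, with
$\nabla z,g\in\LL$. Then, with an absolute constant,
\[
\|z\|_\LE\lesssim\|z(0)\|_{L^2}+\nu^{1/2}\|\nabla z\|_\LL+\nu^{-1/2}\|g\|_\LL .
\]
\end{lem}

\begin{proof}
We first claim that, for $m\in L^2(0,\infty)$ and $\phi\in L^2(\R^3)$,
\begin{equation}\label{trace}
\|m(\Lambda)\phi\|_{L^2(|x|\le R)}
\lesssim R^{1/2}\|m\|_{L^2(0,\infty)}\|\phi\|_{L^2}.
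\end{equation}
The three cones $\{|\xi_j|\ge|\xi|/2\}$ cover $\R^3$, so we may assume that
$\widehat\phi$ is supported in the first. There
$\big|\partial_{\xi_1}|\xi|\big|\ge\frac12$. Plancherel's theorem in $(x_2,x_3)$
and the Cauchy--Schwarz inequality in $\xi_1$ give, for every $x_1$,
\[
\|m(\Lambda)\phi(x_1,\cdot)\|_{L^2(\R^2)}^2
\lesssim\int_{\R^2}\Big(\int_\R|m(|\xi|)\widehat\phi(\xi)|\,d\xi_1\Big)^2
d\xi_2\,d\xi_3\lesssim\|m\|_{L^2}^2\|\phi\|_{L^2}^2 .
\]
Integration over $|x_1|\le R$ proves \eqref{trace}.

By complex conjugation we may take the minus sign in the equation. By
approximation we may assume that $\widehat z$ and $\widehat g$ vanish near
$\xi=0$. Extend $z$ to a function in $L^2(\R\times\R^3)$ by
\[
z(t)=e^{t(i\Lambda+\nu\Lambda^2)}z(0)\quad(t<0),\qquad
z(t)=e^{(t-T)(i\Lambda-\nu\Lambda^2)}z(T)\quad(t>T).
\]
The extension is continuous in $t$ and solves
\[
(\partial_t-i\Lambda+\nu\Lambda^2)z=\nu^{1/2}\Lambda h,\qquad
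h=\begin{cases}
2\nu^{1/2}\Lambda z,&t<0,\\
\nu^{1/2}\Lambda z+\nu^{-1/2}g,&0<t<T,\\
0,&t>T.
\end{cases}
\]
Since $\int_{-\infty}^0\|h\|_{L^2}^2\,dt=2\|z(0)\|_{L^2}^2$, it suffices to show
that $\|z\|_\LE\lesssim\|h\|_{L^2(\R\times\R^3)}$.

Denoting the Fourier transform in $t$ by a tilde, we have
\[
\widetilde z(\tau)=m_\tau(\Lambda)\widetilde h(\tau),\qquad
|m_\tau(s)|^2=\frac{\nu s^2}{(\tau-s)^2+\nu^2s^4}.
\]
If $|\tau-s|\ge s/2$, then $|m_\tau(s)|^2\le4\nu/(1+4\nu^2s^2)$. Otherwise
$s\simeq\tau$, and
$|m_\tau(s)|^2\lesssim\nu\tau^2/((\tau-s)^2+\nu^2\tau^4)$. Both majorants have
integral at most $\pi$ over $s>0$. Thus $\|m_\tau\|_{L^2(0,\infty)}\lesssim1$
uniformly in $\tau$ and $\nu$. Apply \eqref{trace} for each $\tau$, and then
Plancherel's theorem in $t$.
\end{proof}

\begin{lem}\label{local}
Solutions of \eqref{ac} satisfy $\|(b,V)\|_\LE\lesssim\mathcal N$.
\end{lem}

\begin{proof}
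By Lemma~\ref{kaw}, $\|J(b,V)\|_\LL\lesssim\mathcal N$. This already bounds the
part of $(b,V)$ with frequencies $\nu^{1/2}|\xi|>1$, where $J(\xi)=1$.

By \eqref{acF}, the functions defined by $\widehat z_\pm=\widehat b\pm B$ solve
$\partial_tz_\pm\pm i\Lambda z_\pm=\pm i\Lambda G$. Each component of the
remaining part of $(b,V)$ is a sum of two functions $Pz_\pm$, where $P$ is a
Fourier multiplier whose symbol is bounded by $1$ and supported in
$\{\nu^{1/2}|\xi|\le1\}$. On that set $J(\xi)=\nu^{1/2}|\xi|$, so
\[
\nu^{1/2}\|\nabla Pz_\pm\|_\LL\lesssim\|J(b,V)\|_\LL\lesssim\mathcal N .
\]
Lemma~\ref{half} now gives $\|Pz_\pm\|_\LE\lesssim\mathcal N$.
\end{proof}

\section{Proof of the main theorem}

Let $T<T^*$. We bound the acoustic part and the energy, then the
divergence-free part, and finally close the continuity argument.

\subsection{Acoustic part and high-order energy}

Set
\[
A=\nu^{1/2}\|\nabla a\|_{2,N-1}+\sum_{|\alpha|\le N}\|(a_\alpha,v_\alpha)\|_\LE .
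\]

\begin{lem}\label{high}
Under \eqref{BA} with $\theta$ small, $E+A\lesssim\eta$.
\end{lem}

\begin{proof}
Let $V=\Pc(\rho u)=v+\Pc(au)$. Apply $\Pc$ to the momentum equation in the form
$\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=Lu$. We find that $(a,V)$
solves \eqref{ac} with
\[
G=\nu\dv v-\sum_{i,j}\Delta^{-1}\partial_i\partial_j(\rho u_iu_j)
-\frac{\rho^\gamma-1-\gamma a}{\gamma}.
\]
By \eqref{P2} and \eqref{comp},
\[
\|V-v\|_N+\|G-\nu\dv v\|_N\lesssim\|U\|_*\|U\|_N .
\]
Since $E\le1$ and $W\le\eps^{1/2}\le\nu^{1/2}$, it follows that
\begin{equation}\label{source}
\|V\|_{\infty,N}\lesssim E,\qquad
\|V-v\|_{2,N}+\|G\|_{2,N}\lesssim\nu^{1/2}E+WE\lesssim\nu^{1/2}E .
\end{equation}

For $|\alpha|\le N$, the pair $(a_\alpha,V_\alpha)$ solves \eqref{ac} with source
$G_\alpha$, and
\[
\|JV_\alpha\|_\LL\le\nu^{1/2}\|\nabla v_\alpha\|_\LL
+\|V_\alpha-v_\alpha\|_\LL\lesssim E .
\]
So $\mathcal N\lesssim E$ for this pair. Lemmas~\ref{kaw} and~\ref{local},
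together with \eqref{source}, give
\[
\|Ja_\alpha\|_\LL+\|(a_\alpha,v_\alpha)\|_\LE\lesssim E\qquad(|\alpha|\le N).
\]
Because $\nu^{1/2}|\xi|\le J(\xi)(1+|\xi|)$, we also have, for $|\alpha|\le N-1$,
\[
\nu^{1/2}\|\nabla a_\alpha\|_\LL\le\|Ja_\alpha\|_\LL+\|J\nabla a_\alpha\|_\LL
\lesssim E .
\]
Hence $A\lesssim E$. In particular
$\|\nabla U\|_{2,N-1}\lesssim\eps^{-1/2}E$, and Lemma~\ref{energy} yields
\[
E^2\lesssim\eta^2+\eps^{-1/2}WE^2\le\eta^2+\theta E^2 .
\]
For small $\theta$ the last term is absorbed.
\end{proof}

\subsection{Parabolic estimate for the divergence-free part}

\begin{lem}\label{df}
Under \eqref{BA} with $\theta$ small,
\[
Z:=\|w\|_{\infty,N}+\mu^{1/2}\|\nabla w\|_{2,N}\lesssim\|w_0\|_N+WE .
\]
\end{lem}

\begin{proof}
We have $u\cdot\nabla u=\frac12\nabla|u|^2-u\times\curl w$, and
$\rho^{\gamma-2}\nabla a$ is a gradient. Thus \eqref{sys} gives
$\partial_tw=\Pd(u\times\curl w+\rho^{-1}Lu)$. Apply $\Gamma^\alpha$,
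$|\alpha|\le N$, and test with $w_\alpha$. Integrating by parts in
$Lu_\alpha=\mu\Delta w_\alpha+\nu\nabla\dv v_\alpha$ and using $\dv w_\alpha=0$,
we get
\begin{align*}
&\frac12\frac d{dt}\|w_\alpha\|_{L^2}^2+\mu\int\rho^{-1}|\nabla w_\alpha|^2dx\\
&\quad=\int w_\alpha\cdot\Big(\Gamma^\alpha(u\times\curl w)+R_3
-\mu(\nabla\rho^{-1}\cdot\nabla)w_\alpha
-\nu(\dv v_\alpha)\nabla\rho^{-1}\Big)dx,
\end{align*}
with $R_3$ as in Lemma~\ref{energy}. By \eqref{P2}, \eqref{rem} and
$\|\nabla\rho^{-1}\|_{L^\infty}\lesssim\|U\|_*$, the right side is
$O\big(\|w\|_N\|U\|_*(\|\nabla w\|_N+D)\big)$. Integrating in time and summing
over $\alpha$, we obtain
\[
Z^2\lesssim\|w_0\|_N^2+ZW(\mu^{-1/2}Z+E).
\]
Since $\mu^{-1/2}W\le\theta$, the lemma follows.
\end{proof}

\subsection{Closing the bootstrap and the weighted estimate}

Fix $\theta$ so small that Lemmas~\ref{high} and~\ref{df} hold, and assume
\eqref{BA}. We use \eqref{dyadic} for $(a,v)$ and Hardy's inequality
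$\|w\|_*\lesssim\|\nabla w\|_N$ for $w$. Then, by the two lemmas,
\[
W\lesssim A+\eps^{-1/2}Z\lesssim\eta+\eps^{-1/2}\|w_0\|_N+\theta E .
\]
With $E\lesssim\eta$ and \eqref{data}, this gives $E+W\le C\delta\eps^{1/2}$ for
some $C=C(\gamma,N)\ge1$. Choose $\delta=\theta/(2C)$. Then \eqref{BA} implies
the same bound with $\theta/2$ in place of $\theta$.

By \eqref{reg}, $E+W$ is a continuous function of $T\in[0,T^*)$, and at $T=0$ it
equals $\eta\le\frac12\theta\eps^{1/2}$. Hence \eqref{BA} holds for all $T<T^*$.
In particular $\|U\|_{H^N}$ stays bounded and $\rho\ge\frac12$, so $T^*=\infty$.
Uniqueness is part of the local theory, and \eqref{est1} follows from
Lemma~\ref{high}.

It remains to prove \eqref{est2}. Let $F=\nabla\Gamma^\alpha(a,v)$ with
$|\alpha|\le N-1$. By Lemma~\ref{high},
\[
\|F\|_\LE+\eps^{1/2}\|F\|_\LL\lesssim E+A\lesssim\eta .
\]
As in \cite{CLZZ}, we split at $|x|=\eps^{-1}$. The inner region is covered by
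the unit ball and $O(1+\ln\eps^{-1})$ dyadic shells, and $\jx^{-1}\le\eps$ in
the outer region. Therefore
\[
\|\jx^{-1/2}F\|_\LL^2\lesssim(1+\ln\eps^{-1})\|F\|_\LE^2+\eps\|F\|_\LL^2
\lesssim(1+\ln\eps^{-1})\,\eta^2 .
\]
This completes the proof of Theorem~\ref{main}.\qed

\end{document}
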